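\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\VCG}{\mathtt{VCG}}
\newcommand{\WT}{\mathtt{WT}}
\newcommand{\err}{\mathtt{err}}

\title{\bf Short Proofs for Weakest-Type Mechanism Design\\ with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the central results of Balcan, Prasad, and Sandholm on mechanism design with side information. The first says that weakest-type VCG maximizes revenue among efficient, incentive compatible, and individually rational mechanisms. Existing proofs go through revenue equivalence or the uniqueness of Groves mechanisms. Ours observes that welfare minus an agent's utility is a continuous function of her type with finitely many values, and is therefore constant. The second is the welfare and revenue guarantee of their main mechanism, which we obtain with the original constants by averaging one pointwise inequality. We also give a shorter route, through a simpler mechanism, to their guarantee for types in $[1,H]^\Gamma$ that lie on $k$-dimensional subspaces. It improves the revenue factor from $2k(\log_2H)^k$ to $2\log_2H$ and does not need the subspaces.
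\end{abstract}

\section{Introduction}

A mechanism designer usually cares about both the welfare he creates and the revenue he collects. The Vickrey-Clarke-Groves (VCG) mechanism maximizes welfare but may collect almost nothing. Balcan, Prasad, and Sandholm~\cite{BPS} showed how side information narrows this gap. Their method prices each agent against her \emph{weakest type}: among the types that the side information allows, the one that yields the lowest welfare.

Their theory rests on two results. When the side information is known to be true, weakest-type pricing is revenue optimal among efficient mechanisms~\cite[Theorem 2.3]{BPS}. When it may be false, a randomly discounted version has welfare and revenue guarantees that deteriorate gradually with the error~\cite[Theorems 4.1, 4.2, 4.4]{BPS}. We prove both from the definitions, without quoting any theorem of mechanism design.

\subsection{Our contributions}

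\paragraph{Optimality of weakest-type VCG} Our principal simplification is in Section~\ref{sec:wt}. Fix the reports of all agents but one. In an efficient mechanism,
\[
\text{welfare}-\text{her utility}\;=\;\text{the others' value}+\text{her payment}.
\]
Incentive compatibility makes the left side continuous in her type, and leaves the right side only finitely many values. On a connected domain both sides are therefore constant, and individual rationality bounds the constant. The argument uses no derivatives, paths, or allocation graphs, and never examines the boundary between two allocations. It needs neither convexity nor the existence of a weakest type.

\paragraph{Guarantees of the main mechanism} In Section~\ref{sec:main} we prove the guarantees for the main mechanism of~\cite{BPS}. One pointwise description of an agent's value and payment replaces the separate welfare calculation and conditional expansion of the payment. The saving here is more modest: the original calculation is already elementary, and we sum the same geometric series.

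\paragraph{Other forms of side information} In Section~\ref{sec:other} we replace the $k$-dimensional grid of types behind~\cite[Theorem 5.3]{BPS} by one random number per agent. The projections, the counting of grid levels, and the auxiliary payment lemma all disappear, and the bound improves.

\subsection{Related work}

\paragraph{Weakest types} The mechanism and its Bayesian optimality are due to Krishna and Perry~\cite{KP}. The prior-free theorem is proved twice in~\cite{BPS}, once by citing revenue equivalence~\cite[Theorem 4.3.1]{Vohra} and once by citing Holmstr\"om~\cite{Holmstrom}. Prasad, Balcan, and Sandholm~\cite{PBS} state it for connected domains, so that generality is not new here. They refer to Nisan~\cite{Nisan} for a self-contained proof of the underlying uniqueness of prices, and go on to treat disconnected domains.

\paragraph{Revenue equivalence} Uniqueness of Groves payments goes back to Green and Laffont~\cite{GL} and to Holmstr\"om~\cite{Holmstrom}, who uses an envelope argument along smooth paths. Chung and Olszewski~\cite{CO} characterize the domains with revenue equivalence when there are finitely many outcomes. Heydenreich, M\"uller, Uetz, and Vohra~\cite{HMUV} give a graph-theoretic characterization.

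The simplest earlier route that we know, and the closest to ours, is through Nisan's proof~\cite[Theorem 9.37]{Nisan}. It compares two payment rules and calls two allocations close if arbitrarily near types select them. It shows by an $\varepsilon$-argument with four incentive constraints that the rules have the same price difference on close allocations. It then extends this to all pairs by separating the domain. The idea of combining finiteness with connectedness is taken from that proof and from~\cite{CO}. Our two ingredients are also standard: the price depends only on the allocation, and truthful utility is an upper envelope of affine functions~\cite{Rochet,Nisan}. What we add is to apply them to the two sides of one identity, which removes the closeness relation, the $\varepsilon$-argument, and the extension step. We have not seen the proof in this form, although an argument this short may be folklore.

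\paragraph{Random prices} Drawing a price from a geometric scale is a classical device~\cite{GHW}. Micali and Valiant~\cite{MV} add a random markup to VCG prices in combinatorial auctions, against a different benchmark. Section~\ref{sec:other} applies these two ideas.

\section{Problem formulation and weakest-type VCG}\label{sec:wt}

We use the model of~\cite{BPS}. There are $n$ agents and a finite set $\Gamma$ of allocations. Agent $i$ has a type $\theta_i\in\R_{\ge0}^\Gamma$, and her utility for allocation $\alpha$ at price $p_i$ is $\theta_i[\alpha]-p_i$. The profile $\btheta$ lies in a known set $\bTheta$. Given the other reports, agent $i$ may report any type in the \emph{section} $\Theta_i(\btheta_{-i})=\{t:(t,\btheta_{-i})\in\bTheta\}$. Write
\[
\OPT=w(\btheta)=\max_{\alpha\in\Gamma}\sum_{j=1}^n\theta_j[\alpha],
\]
let $\alpha^*=\alpha^*(\btheta)$ be a maximizer, and put $v_i=\theta_i[\alpha^*]$.

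A mechanism is \emph{efficient} if it always implements some maximizer. It is \emph{incentive compatible} (IC) if truthful reporting always maximizes an agent's utility, and \emph{individually rational} (IR) if truthful utility is always nonnegative. As in~\cite{BPS}, a mechanism that is not required to be efficient may \emph{exclude} an agent. She then has value and payment zero, and the other agents are unaffected.

Every mechanism that we construct is a Groves mechanism~\cite{Groves} with exclusion.

\begin{tcolorbox}[colback=white]
\underline{Mechanism with pivots $h_i=h_i(\btheta_{-i})$}\\[2pt]
Choose $\alpha^*$. Quote agent $i$ the price $h_i-\sum_{j\ne i}\theta_j[\alpha^*]$. Serve her at this price if it is at most $v_i$, and exclude her otherwise.
\end{tcolorbox}

\begin{lemma}\label{lem:pivot}
This mechanism is IC and IR. Agent $i$ is served exactly when $w(\btheta)\ge h_i$, and she then pays $v_i-(w(\btheta)-h_i)$.
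\end{lemma}

\begin{proof}
The quote equals $v_i-(w(\btheta)-h_i)$, so truthful utility is $\max\{0,w(\btheta)-h_i\}$. Any report gives her either $0$ or, for some $\alpha$, the utility $\sum_j\theta_j[\alpha]-h_i\le w(\btheta)-h_i$.
\end{proof}

VCG has pivots $w(0,\btheta_{-i})$. \emph{Weakest-type VCG} has pivots
\[
h_i^{\WT}=\inf_{t\in\Theta_i(\btheta_{-i})}w(t,\btheta_{-i}).
\]

\begin{theorem}[Optimality; {\cite[Theorem 2.3]{BPS}}]\label{thm:opt}
Suppose that every section is connected, as holds when $\bTheta$ is convex. Then weakest-type VCG is efficient, IC, and IR. At every profile, its revenue is at least that of any other efficient, IC, and IR mechanism.
\end{theorem}

\begin{proof}
Since $h_i^{\WT}\le w(\btheta)$, Lemma~\ref{lem:pivot} shows that weakest-type VCG excludes nobody, is IC and IR, and gives agent $i$ utility $w(\btheta)-h_i^{\WT}$.

Take any efficient, IC, and IR mechanism. Fix $i$ and $\btheta_{-i}$, and let $S=\Theta_i(\btheta_{-i})$. At the profile $(t,\btheta_{-i})$, write $\alpha(t)$ for the allocation, $w(t)$ for the welfare, and $p(t)$ and $u(t)$ for the payment and utility of agent $i$. Efficiency gives
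\begin{equation}\label{eq:key}
w(t)-u(t)\;=\;\sum_{j\ne i}\theta_j[\alpha(t)]+p(t)\qquad(t\in S).
\end{equation}

\emph{The left side is continuous.} By IC, $u(t)=\max_{s\in S}\bigl(t[\alpha(s)]-p(s)\bigr)$. So $u$, like $w$, is a maximum of functions $t\mapsto t[\alpha]+\text{constant}$, and both are $1$-Lipschitz in the maximum norm.

\emph{The right side takes at most $|\Gamma|$ values.} By IC, two reports that lead to the same allocation carry the same price.

A continuous real function with finite range on a connected set is constant, so $u=w-c$ on $S$ for some $c$. By IR, $c\le\inf_Sw=h_i^{\WT}$. Thus every agent has at least the utility that she has under weakest-type VCG. In both mechanisms, revenue is $w(\btheta)$ minus the sum of the utilities.
\end{proof}

The two mechanisms need not break ties in the same way. The same proof also gives two extensions.

\begin{remark}[Randomized mechanisms]
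The competing mechanism may randomize over efficient allocations and be IC and IR only in expectation, with finite expected payments. Take expectations in~\eqref{eq:key} and call the common value $g(t)$. It is continuous as before. If $s$ and $t$ have the same set of efficient allocations, then type $t$ gets $w(t)-g(s)$ by reporting $s$. IC gives $g(t)\le g(s)$, and symmetry gives equality. So $g$ takes at most $2^{|\Gamma|}$ values, and the proof ends as before.
\end{remark}

\begin{remark}[Affine maximizers]
Let the allocation rule maximize $\sum_j\omega_j\theta_j[\alpha]+\tau(\alpha)$, with all $\omega_j>0$. For agent $i$, replace $\sum_{j\ne i}\theta_j[\alpha]$ throughout by $b[\alpha]=\bigl(\sum_{j\ne i}\omega_j\theta_j[\alpha]+\tau(\alpha)\bigr)/\omega_i$, and $w(t)$ by $\max_\alpha(t[\alpha]+b[\alpha])$. The comparison of utilities is unchanged. It shows that $\inf_Sw-b[\alpha(t)]$ is the largest IC and IR payment for this rule, which is~\cite[Theorem 6.1]{BPS}.
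\end{remark}

\section{The main mechanism and its guarantees}\label{sec:main}

Now every type in $\R_{\ge0}^\Gamma$ is possible. For each agent the designer has a nonempty predicted set $T_i(\btheta_{-i})\subseteq\R_{\ge0}^\Gamma$, which may miss her true type. A mechanism is \emph{welfare consistent} if it obtains welfare $\OPT$ whenever $\theta_i\in T_i(\btheta_{-i})$ for all $i$. Define
\[
\widehat w_i=\inf_{t\in T_i(\btheta_{-i})}w(t,\btheta_{-i}),\qquad
\Delta_i=\widehat w_i-w(0,\btheta_{-i}),\qquad
\err_i=\widehat w_i-w(\btheta).
\]
Values are nonnegative, so $\Delta_i\ge\max\{0,\err_i\}$. The mechanism of~\cite{BPS} has parameters $L_i>1$ and, when $\Delta_i>0$, $\gamma_i\in(0,\Delta_i]$. They may depend on $\btheta_{-i}$ but not on $\theta_i$.

\begin{tcolorbox}[colback=white]
\underline{Mechanism $\cM_{L,\gamma}$}\\[2pt]
Let $K_i=\lceil\log_{L_i}(\Delta_i/\gamma_i)\rceil$, or $K_i=0$ if $\Delta_i=0$. Draw $k_i$ uniformly from $\{0,\dots,K_i\}$. Use the pivot $h_i=\widehat w_i-d_i$, where the discount is $d_i=\Delta_iL_i^{-k_i}$.
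\end{tcolorbox}

\subsection{Guarantees}

Let $k_i^*=\lfloor\log_{L_i}(\Delta_i/\err_i)\rfloor\ge0$ if $\err_i>0$, and $k_i^*=\infty$ otherwise. Put
\[
q_i=\frac{1+\min\{K_i,k_i^*\}}{1+K_i},\qquad
D_i=\frac{\Delta_iL_i}{(L_i-1)(1+K_i)}.
\]

\begin{theorem}[Agent-wise guarantees; {\cite[Theorems 4.1, 4.2, 4.4]{BPS}}]\label{thm:main}
$\cM_{L,\gamma}$ is a randomization over IC and IR mechanisms, and it is welfare consistent. Agent $i$ has expected value $q_iv_i$ and expected payment at least $q_i(v_i+\err_i)-D_i$.
\end{theorem}

\begin{proof}
For a fixed random seed, $h_i$ depends only on $\btheta_{-i}$, so Lemma~\ref{lem:pivot} applies and gives IC and IR. Since $w(\btheta)-h_i=d_i-\err_i$, the indicator that $i$ is served is $X_i=\mathbf 1[d_i\ge\err_i]=\mathbf 1[k_i\le k_i^*]$. A correct prediction has $\err_i\le0$ and hence $X_i=1$, which gives welfare consistency. On every draw her value is $X_iv_i$ and her payment is
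\[
X_i(v_i+\err_i-d_i)\;\ge\;X_i(v_i+\err_i)-d_i.
\]
Take expectations, using $\E[X_i]=q_i$ and $\E[d_i]\le\frac{\Delta_i}{1+K_i}\sum_{k\ge0}L_i^{-k}=D_i$.
\end{proof}

\begin{corollary}[Welfare and revenue; {\cite[Corollaries 4.3, 4.5]{BPS}}]
With $q=\min_iq_i$,
\[
\E[\textup{welfare}]=\sum_iq_iv_i\ge q\cdot\OPT,\qquad
\E[\textup{revenue}]\ge q\Bigl(\OPT+\sum_i\err_i\Bigr)-\sum_iD_i.
\]
\end{corollary}

\begin{proof}
Sum over $i$. We may replace $q_i$ by $q$ because $v_i\ge0$ and $v_i+\err_i=\widehat w_i-\sum_{j\ne i}\theta_j[\alpha^*]\ge0$.
\end{proof}

\subsection{Consistency and robustness}

Every quote is at least the VCG price $p_i^{\VCG}\ge0$. If $\err_i\le0$, then $q_i=1$, so agent $i$ is always served and her expected payment is at least $\max\{p_i^{\VCG},\,v_i-|\err_i|-D_i\}$. This gives~\cite[Theorems 4.6, 4.7]{BPS}.

Suppose that $\err_i>0$. The draw $k_i=0$ serves her at price $p_i^{\VCG}$. If $k_i^*\le K_i$, then the draw $k_i=k_i^*$ serves her with $d_i<L_i\err_i$, and so at a price above $v_i-(L_i-1)\err_i$. Each draw has probability $1/(1+K_i)$, so in this case
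\[
\E[\text{value of }i]\ge\frac{v_i}{1+K_i},\qquad
\E[p_i]\ge\frac{\max\{p_i^{\VCG},\,v_i-(L_i-1)\err_i\}}{1+K_i}.
\]
These bounds are~\cite[Theorem 4.8]{BPS}, where the condition $k_i^*\le K_i$ is not stated. Only the second term of the maximum uses it, and that term can fail without it. Take one agent and one allocation, with value $9$, prediction $\{10\}$, $L=2$, and $\gamma=5$. The quotes are $0$ and $5$, so the expected payment is $5/2$, whereas the bound would be $4$.

\section{Other forms of side information}\label{sec:other}

Suppose that types lie in $[1,H]^\Gamma$, where $H\ge2$ is a power of two. Theorem 5.3 of~\cite{BPS} assumes in addition that each type lies in a known $k$-dimensional subspace with a nonnegative orthonormal basis. It gives a mechanism with expected welfare at least $\OPT/\log_2H$ and expected revenue at least $\OPT/(2k(\log_2H)^k)$. We use a different mechanism, which ignores the subspaces.

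\begin{theorem}\label{thm:bounded}
Draw $r_i$ uniformly from $\{1,2,4,\dots,H/2\}$ and use the pivots $h_i=w(0,\btheta_{-i})+r_i$. This is a randomization over IC and IR mechanisms, and for all types in $[1,H]^\Gamma$,
\[
\E[\textup{welfare}]\ge\frac{\OPT}{\log_2H},\qquad
\E[\textup{revenue}]\ge\frac{\OPT}{2\log_2H}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:pivot} gives IC and IR. Let $x_i=w(\btheta)-w(0,\btheta_{-i})$. Agent $i$ adds at least $1$ to every allocation, and $w(0,\btheta_{-i})\ge w(\btheta)-v_i$, so $1\le x_i\le v_i\le H$. She is served when $r_i\le x_i$, and then pays $v_i-x_i+r_i\ge0$. One of the $\log_2H$ equally likely draws has $x_i/2\le r_i\le x_i$. On that draw she has value $v_i$ and pays at least $v_i-x_i/2\ge v_i/2$. Sum over $i$.
\end{proof}

\section{Conclusions and future research}

Each proof above concerns one number per agent, the pivot. On a connected domain, efficiency and incentive compatibility force the payment to have a pivot that is independent of her report. Individual rationality caps that pivot at the weakest-type welfare. The remaining guarantees come from choosing the pivot at random.

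The proof of Theorem~\ref{thm:main} works for any nonnegative random discount whose law does not depend on the agent's report. It uses only the mean of the discount and the probability that the discount covers the error. A natural next step is to optimize that law for a given belief about prediction errors.

\begin{thebibliography}{99}\small

\bibitem{BPS} M.-F. Balcan, S. Prasad, and T. Sandholm. Bicriteria multidimensional mechanism design with side information. arXiv:2302.14234. Conference version in \emph{NeurIPS}, 2023. Theorem numbers refer to the extended arXiv version.

\bibitem{CO} K.-S. Chung and W. Olszewski. A non-differentiable approach to revenue equivalence. \emph{Theoretical Economics}, 2(4):469--487, 2007.

\bibitem{GHW} A. V. Goldberg, J. D. Hartline, and A. Wright. Competitive auctions and digital goods. In \emph{SODA}, 2001.

\bibitem{GL} J. Green and J.-J. Laffont. Characterization of satisfactory mechanisms for the revelation of preferences for public goods. \emph{Econometrica}, 45(2):427--438, 1977.

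\bibitem{Groves} T. Groves. Incentives in teams. \emph{Econometrica}, 41(4):617--631, 1973.

\bibitem{HMUV} B. Heydenreich, R. M\"uller, M. Uetz, and R. V. Vohra. Characterization of revenue equivalence. \emph{Econometrica}, 77(1):307--316, 2009.

\bibitem{Holmstrom} B. Holmstr\"om. Groves' scheme on restricted domains. \emph{Econometrica}, 47(5):1137--1144, 1979.

\bibitem{KP} V. Krishna and M. Perry. Efficient mechanism design. Working paper, 1998.

\bibitem{MV} S. Micali and P. Valiant. Resilient mechanisms for truly combinatorial auctions. Manuscript, 2008.

\bibitem{Nisan} N. Nisan. Introduction to mechanism design (for computer scientists). In \emph{Algorithmic Game Theory}, chapter 9. Cambridge University Press, 2007.

\bibitem{PBS} S. Prasad, M.-F. Balcan, and T. Sandholm. Revenue-optimal efficient mechanism design with general type spaces. arXiv:2505.13687, 2025.

\bibitem{Rochet} J.-C. Rochet. The taxation principle and multi-time Hamilton-Jacobi equations. \emph{Journal of Mathematical Economics}, 14(2):113--128, 1985.

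\bibitem{Vohra} R. V. Vohra. \emph{Mechanism Design: A Linear Programming Approach}. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
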